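\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Conf}{Conf}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\oF}{\overline{F}}
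\newcommand{\perf}{\mathrm{perf}}

\title{Pointwise surjective presentations via Chevalley's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aizenbud and Avni proved that a stack of finite type over a Noetherian scheme has a finite type chart to which all of its points over Henselian local rings with finite or real closed residue field lift. If the stabilizers are affine, any perfect residue field is allowed.

We give a short proof of this theorem that uses no structure theory of stacks. It rests on an elementary lemma: in a constructible family of subsets of affine space, each non-empty Galois-stable member has a point of bounded degree.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\pi:X\to\fX$ be a presentation of an algebraic stack, that is, a smooth surjection from a scheme. Over an algebraically closed field, each point of $\fX$ comes from $X$. Over other fields, points may be missed. For example, a cyclic cubic extension of $F$ gives an $F$-point of $B(\bZ/3)$ that does not come from the standard presentation $\Spec\bZ\to B(\bZ/3)$.

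Aizenbud and Avni \cite{AA} showed that, for several large classes of fields, one well-chosen presentation of finite type misses no points. Their proof decomposes $\fX$ into gerbes, and the other proofs of parts of their theorem decompose it into quotient stacks. In this paper we do not decompose $\fX$. We fix an affine chart and regard the isomorphism classes of points as a constructible family of subsets of that chart.

\subsection{Formulation of the results}

Algebraic stacks and spaces are understood as in \cite{SP}. Apart from test schemes, all stacks, spaces and schemes are quasi-compact and quasi-separated.\footnote{Quasi-separatedness is implicit in \cite{AA}, where stacks of finite type are taken to be Noetherian. It is needed: $B(\bQ/\bZ)$ over $\mathbb F_p$ has infinitely many non-isomorphic $\mathbb F_p$-points. We do not assume that the diagonal is separated.} In particular, a presentation of a stack of finite type has a source of finite type. Let $S$ be a Noetherian scheme.

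\begin{definition}[{cf.\ \cite[\S1.1]{AA}}]
Let $\pi:X\to\fX$ be a morphism from an algebraic space to a stack.
\begin{enumerate}
\item For $x\in\fX(T)$, put $X_x:=X\times_{\fX,x}T$. We say that $x$ lifts to $X$ if $X_x\to T$ has a section.
\item For a class $\cS$ of schemes, $\pi$ is $\cS$-onto if all $x\in\fX(T)$ with $T\in\cS$ lift to $X$.
\item For a class $\cS$ of spectra of fields, $\pi$ is $(n,\cS)$-almost onto if, whenever $\Spec F\in\cS$ and $x\in\fX(F)$, the space $X_x$ has a point over a separable extension of $F$ of degree at most $n$.
\item The stack $\fX$ is QCA if the automorphism groups of its geometric points are affine.
\end{enumerate}
\end{definition}

We write $\cF$ for the class of spectra of fields, and $\cF_f,\cF_r,\cF_\perf$ for the subclasses given by finite, real closed and perfect fields. The spectra of Henselian local rings with such residue fields form the classes $\cH_f,\cH_r,\cH_\perf$. Our goal is the following theorem, which is \cite[Theorem A]{AA}.

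\begin{introtheorem}[See \S\ref{sec:onto}]\label{thm:A}
Let $\fX$ be a stack of finite type over $S$.
\begin{enumerate}
\item Some presentation of $\fX$ by a scheme of finite type over $S$ is both $\cH_f$-onto and $\cH_r$-onto.
\item If $\fX$ is QCA, then some such presentation is $\cH_\perf$-onto.
\end{enumerate}
\end{introtheorem}

As in \cite{AA}, the heart of the matter is a bound on degrees.

\begin{introtheorem}[See \S\ref{sec:almost}]\label{thm:B}
Let $\pi:X\to\fX$ be a presentation of a stack of finite type over $S$. For $n$ large enough,
\begin{enumerate}
\item $\pi$ is $(n,\cF_f\cup\cF_r)$-almost onto;
\item if $\fX$ is QCA, then $\pi$ is $(n,\cF_\perf)$-almost onto.
\end{enumerate}
\end{introtheorem}

\subsection{Sketch of the proof}

Take $X\subset\bA^m_S$ affine, and let $x\in\fX(F)$.
\begin{enumerate}[{Step} 1.]
\item The points $u\in X(\oF)$ with $\pi(u)\cong x_{\oF}$ form a Galois-stable subset of $\oF^m$, which belongs to a constructible family independent of $x$. Choosing coordinates one at a time, we find such a $u$ of bounded degree.
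\item The isomorphisms from $\pi(u)$ to $x$ form a torsor. Over a finite field it has a point of bounded degree by Lang's theorem. In the QCA case, Hilbert 90 turns it into a Galois-stable coset in $\GL_r$, and the argument of Step 1 applies again. This proves Theorem \ref{thm:B}.
\item The conjugates of a point of degree $d$ form a rational unordered $d$-tuple. So $x$ lifts to a space of unordered tuples in the fibers of $\pi$. This leads to Theorem \ref{thm:A}.
\end{enumerate}

\subsection{Relation to earlier work}

From \cite{AA} we keep the reduction to a degree bound, the use of Lang's theorem and Hilbert 90 for torsors, and the passage from algebraic spaces to schemes and from fields to Henselian rings. The new ingredient is Step 1. It reduces an arbitrary stack directly to torsors, and so replaces the seven-case d\'evissage of \cite[\S2]{AA}, including the stratification by gerbes. The same lemma makes the quotients $\GL_r/G$ unnecessary. The choice of coordinates one at a time is borrowed from model theory: it is the Lascar--Pillay argument for weak elimination of imaginaries (see \cite[\S3.2]{Mar}). No model theory is needed below.

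Lifting points by means of symmetric powers goes back to \cite[II.6.4]{Knu} and \cite[\S6]{LMB}. The space in Step 3 is essentially the one that \cite[\S3]{AA} builds from internal Homs of \v Cech nerves over the space of separable polynomials. We obtain it as a quotient by a free action of a finite group.

For stacks with affine stabilizers, Pirisi \cite[Proposition 3.6]{Pir} (over an infinite field) and Deshmukh and Hall \cite[Theorem 1.2]{DH} (in general) construct quasi-compact $\cF$-onto covers. This includes imperfect fields, which we do not treat. They deduce quasi-compactness from the existence of a stratification by quotient stacks, \cite[3.5.9]{Kre} and \cite[2.6]{HR}; the proof in \cite{DH} also uses Hilbert stacks. Such a stratification forces the stabilizers to be affine, so this method does not give Theorem \ref{thm:A}(1).\footnote{Lemmas 3.3 and 3.4 of the preprint \cite{Bal} already combine a degree bound with symmetric powers, but they are stated for all fields and all stabilizers, and in that generality they fail. Let $J$ be an elliptic curve over $\bQ_p$. A $J$-torsor over a scheme of finite type splits over a quasi-compact \'etale cover, so its fibers at rational points have bounded order in $H^1(\bQ_p,J)$. By Tate duality, this group has unbounded exponent.}

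\section{Lifting over a bounded extension (Proof of Theorem \ref{thm:B})}\label{sec:almost}

\begin{notation}
For a perfect field $F$, put $\Gal_F:=\Gal(\oF/F)$. An $\oF$-point of a space over $F$ has degree at most $n$ if it is defined over an extension of degree at most $n$. For a Noetherian scheme $T$, a constructible set $C\subset\bA^m_T$ and a morphism $t:\Spec\oF\to T$, put
\[
C_t:=\{a\in\oF^m \mid (t,a):\Spec\oF\to\bA^m_T\text{ lands in }C\}.
\]
\end{notation}

We use Chevalley's theorem \cite[1.8.4]{EGA} and the Nullstellensatz in the following form. The image $C$ of a finite type morphism $W\to\bA^m_T$ is constructible, and $C_t$ is the image of $W_t(\oF)$. Here $W$ may be an algebraic space, since it has an \'etale cover by an affine scheme. Likewise, a coordinate projection $D$ of a constructible set $C$ is constructible, and $D_t$ is the projection of $C_t$.

In the next lemma, it is essential that the parameter $t$ need not be defined over $F$.

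\begin{lemma}\label{lem:key}
Let $T$ be a Noetherian scheme and let $C\subset\bA^m_T$ be constructible. There is $n$ with the following property. If $F$ is a perfect field, $t\in T(\oF)$, and $C_t$ is non-empty and $\Gal_F$-stable, then $C_t$ contains a point of degree at most $n$ over $F$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. We may assume that $T=\Spec R$. The projection $D\subset\bA^1_T$ of $C$ to the first coordinate is a Boolean combination of the zero sets of finitely many non-zero polynomials in $R[z]$. Let $N$ be the sum of their degrees. Those polynomials that remain non-zero at $t$ have at most $N$ roots altogether, and $D_t$ contains either none or all of the other elements of $\oF$.

In the first case, $D_t$ is a non-empty $\Gal_F$-stable set of size at most $N$. As $F$ is perfect, its elements have degree at most $N$. In the second case, $D_t$ contains a root of $z^{N+1}-1$ or of $z^{N+2}-1$, because one of these polynomials is separable. In both cases we get $a\in D_t$ with $[F(a):F]\le N+2$.

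Now regard $C$ as a subset of $\bA^{m-1}_{T'}$, where $T'=\bA^1_T$, and let $n'$ be the bound given by induction. The set $C_{(t,a)}=\{b\mid(a,b)\in C_t\}$ is non-empty and $\Gal_{F(a)}$-stable, so it contains a point of degree at most $n'$ over $F(a)$. Take $n=(N+2)n'$.
\end{proof}

We first apply the lemma to isomorphism classes.

\begin{corollary}\label{cor:orbit}
In the setting of Theorem \ref{thm:B}, assume that $S$ and $X$ are affine. There is $n$ such that, for every perfect field $F$ and every $x\in\fX(F)$, some $u\in X(\oF)$ of degree at most $n$ over $F$ satisfies $\pi(u)\cong x_{\oF}$.
\end{corollary}

\begin{proof}
Fix a closed embedding $X\subset\bA^m_S$, and let $C$ be the image of
\[
X\times_\fX X\to X\times_SX\subset\bA^m_X .
\]
Given $x$, choose $t\in X(\oF)$ with $\pi(t)\cong x_{\oF}$, all points being taken over $S$. Then
\[
C_t=\{u\in X(\oF)\mid\pi(u)\cong x_{\oF}\}.
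\]
This set contains $t$, and it is $\Gal_F$-stable because $x$ is defined over $F$. Apply Lemma \ref{lem:key}.
\end{proof}

It remains to bound the degree of an isomorphism $\pi(u)\cong x_{\oF}$.

\begin{lemma}\label{lem:torsor}
Let $G$ be a group algebraic space of finite presentation over a Noetherian scheme $X$. There is $n$ such that, for $u\in X(F)$, every right $G_u$-torsor $P$ over $F$ has a point of degree at most $n$, provided that either
\begin{enumerate}
\item $F$ is a finite field, or
\item $F$ is a perfect field and all geometric fibers of $G$ are affine.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Gal_F$ acts continuously on $P(\oF)$, with $\sigma(ph)=\sigma(p)\sigma(h)$ for $h\in G_u(\oF)$. By Galois descent, it suffices to find a point fixed by an open subgroup of index at most $n$.
\begin{enumerate}
\item By Lemma \ref{lem:groups}(1), there is a bound $n$ on the number of connected components of the geometric fibers of $G$. The group $G_u$ is a scheme (see Appendix \ref{sec:groups}); let $H$ be its reduced identity component. Then $H(\oF)$ has at most $n$ orbits on $P(\oF)$, and $\Gal_F$ permutes them. Fix $p\in P(\oF)$. Its orbit is preserved by $\Gal_E$ for some $E$ with $[E:F]\le n$. If $\varphi\in\Gal_E$ is the Frobenius element, then $\varphi(p)=ph$ with $h\in H(\oF)$.

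Lang's theorem \cite{Lan} says that $g\mapsto g^{-1}\varphi(g)$ is surjective on the $\oF$-points of a smooth connected algebraic group over $E$. Write $h=g^{-1}\varphi(g)$. Then $pg^{-1}$ is fixed by $\varphi$, hence by $\Gal_E$.

\item By Lemma \ref{lem:groups}(2), we may assume that $G$ is a closed subgroup of $T:=\GL_{r,X}$. Let $C$ be the image of
\[
T\times_XG\to\bA^{r^2}_T,\qquad(g,h)\mapsto(g,gh).
\]
Thus $C_{(u,g)}=gG_u(\oF)$ for $g\in\GL_r(\oF)$. Let $n$ be the bound that Lemma \ref{lem:key} gives for $C$.

Fix $p\in P(\oF)$ and define a cocycle by $\sigma(p)=pc_\sigma$. By Hilbert 90, i.e., the vanishing of $H^1(\Gal_F,\GL_r(\oF))$ \cite[X, \S1]{Ser}, there is $g\in\GL_r(\oF)$ with $\sigma(g)=gc_\sigma$ for all $\sigma$. Hence $ph\mapsto gh$ is a $\Gal_F$-equivariant injection $P(\oF)\to\oF^{r^2}$ with image $C_{(u,g)}$. This image is therefore $\Gal_F$-stable, so it contains a point of degree at most $n$. The corresponding point of $P(\oF)$ is as required.\qedhere
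\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $F$ is real closed, then $[\oF:F]=2$ and there is nothing to prove. For the other cases, we pass to finite affine open covers and assume that $S$ and $X$ are affine. Let $G\to X$ be the automorphism group of the object $\pi\in\fX(X)$. It is a base change of the diagonal of $\fX$, so it is of finite presentation. Let $n_1$ and $n_2$ be the bounds from Corollary \ref{cor:orbit} and Lemma \ref{lem:torsor}.

Let $x\in\fX(F)$, where $F$ is finite, or $F$ is perfect and $\fX$ is QCA. There are an extension $E/F$ of degree at most $n_1$ and $u\in X(E)$ such that $\Isom(\pi(u),x_E)$ is non-empty. This space is then a $G_u$-torsor over $E$, so it has a point over an extension $E'/E$ of degree at most $n_2$. Thus $x_{E'}$ lifts to $X$, and $E'/F$ is separable of degree at most $n_1n_2$.
\end{proof}

\section{Removing the extension (Proof of Theorem \ref{thm:A})}\label{sec:onto}

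We need the following proposition, which is proved in \S\ref{sec:conf}. Neither it nor its corollaries require a Noetherian hypothesis.

\begin{proposition}\label{prop:conf}
Let $\cS\subset\cF$, and let $\pi:X\to\fX$ be an $(n,\cS)$-almost onto presentation.
\begin{enumerate}
\item There is a smooth, surjective and $\cS$-onto morphism $W\to\fX$ from an algebraic space.
\item If $\fX$ is an algebraic space, $X$ is affine and $\pi$ is \'etale, then $W$ can be chosen to be a scheme.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:space}
Every algebraic space $Y$ has an $\cF$-onto presentation by a scheme.
\end{corollary}

\begin{proof}
Choose an \'etale surjection $X\to Y$ with $X$ affine. Each of its geometric fibers is a geometric fiber of $X\times_YX\to X$. This map is \'etale with quasi-compact source, so these fibers have at most $n$ points, for some $n$. For $y\in Y(F)$, the space $X_y$ is thus the spectrum of a non-zero \'etale $F$-algebra of degree at most $n$. So $X\to Y$ is $(n,\cF)$-almost onto, and Proposition \ref{prop:conf}(2) applies.
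\end{proof}

\begin{corollary}\label{cor:hensel}
Let $X\to\fX$ be a presentation, let $A$ be a Henselian local ring with residue field $k$, and let $x\in\fX(A)$. If $x_k$ lifts to $X$, then so does $x$.
\end{corollary}

\begin{proof}
The algebraic space $X_x$ is smooth over $A$, and its closed fiber has a $k$-point. By Corollary \ref{cor:space}, this point lifts to a scheme $V$ that is smooth over $X_x$, hence over $A$. For a smooth $A$-scheme, $V(A)\to V(k)$ is onto by Hensel's lemma \cite[18.5.17]{EGA}. So $V$ has a section over $A$, and therefore so does $X_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Put $\cS=\cF_f\cup\cF_r$ in case (1), and $\cS=\cF_\perf$ in case (2). Theorem \ref{thm:B} and Proposition \ref{prop:conf}(1) give a smooth, surjective and $\cS$-onto morphism $W\to\fX$ from an algebraic space. Corollary \ref{cor:space} gives an $\cF$-onto presentation $V\to W$ by a scheme. Then $V\to\fX$ is an $\cS$-onto presentation, and $V$ is of finite type over $S$ because it is quasi-compact and smooth over $\fX$. By Corollary \ref{cor:hensel}, every point of $\fX$ over a Henselian local ring with residue field in $\cS$ lifts to $V$.
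\end{proof}

\subsection{Unordered tuples (Proof of Proposition \ref{prop:conf})}\label{sec:conf}

\begin{notation}
Let $U_d\subset\bA^d_\bZ$ be the affine open subscheme where $\prod_{i<j}(a_i-a_j)$ is invertible, and let $\Sigma_d$ be the symmetric group. For a morphism of algebraic spaces $Y\to T$, let $Y^d_T$ be its $d$-th fiber power, and define the quotient sheaf
\[
\Conf_d(Y/T):=(Y^d_T\times U_d)/\Sigma_d,
\]
where $\Sigma_d$ permutes the coordinates of both factors.
\end{notation}

The action is free, since it is free on $U_d$. Hence $\Conf_d(Y/T)$ is an algebraic space and the quotient map is a $\Sigma_d$-torsor \cite[Tag 06PH]{SP}. The construction commutes with base change in $T$. If $Y\to T$ is smooth, surjective, quasi-compact and quasi-separated, then so is $\Conf_d(Y/T)\to T$, because these properties can be checked on a finite \'etale cover of the source.

\begin{lemma}\label{lem:tuple}
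If an algebraic space $Y$ over a field $F$ has a point over a separable extension $E/F$ of degree $d$, then $\Conf_d(Y/F)$ has an $F$-point.
\end{lemma}

\begin{proof}
Let $y\in Y(E)$, write $E=F(a)$, and let $\sigma_1,\dots,\sigma_d$ be the $F$-embeddings of $E$ into a Galois closure $L$. The $\sigma_ia$ are distinct, so $\big((\sigma_iy)_i,(\sigma_ia)_i\big)$ is an $L$-point of $Y^d_F\times U_d$. The group $\Gal(L/F)$ only permutes its indices. Its image in $\Conf_d(Y/F)(L)$ is therefore invariant, and descends to $F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conf}]
Let $W_d$ be the stack whose $T$-points are the pairs $(x,w)$, where $x\in\fX(T)$ and $w$ is a section of $\Conf_d(X_x/T)\to T$. The base change of $W_d\to\fX$ along $x$ is $\Conf_d(X_x/T)$. So $W_d\to\fX$ is representable by algebraic spaces, smooth, surjective, quasi-compact and quasi-separated. In particular, $W_d$ is an algebraic stack. By Lemma \ref{lem:tuple}, the map
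\[
W:=W_1\sqcup\dots\sqcup W_n\to\fX
\]
is $\cS$-onto. It remains to show that $W_d$ is an algebraic space in case (1), and a scheme in case (2).
\begin{enumerate}
\item An algebraic stack whose objects have no non-trivial automorphisms is an algebraic space \cite[Tag 04SZ]{SP}. Let $\alpha$ be an automorphism of $x$ that fixes $w$. \'Etale locally on $T$, the section $w$ is represented by a point $\big((y_i)_i,(a_i)_i\big)$, and $\big((\alpha y_i)_i,(a_i)_i\big)$ differs from this point by an element of $\Sigma_d$. That element fixes $(a_i)_i$, so it is trivial, and $\alpha y_1=y_1$. Now $y_1$ is a pair $(u,\phi)$ with $u\in X(T)$ and $\phi:\pi(u)\xrightarrow{\sim}x$, while $\alpha y_1=(u,\alpha\circ\phi)$. Hence $\alpha$ is the identity.

\item Here $W_d=(X^d_\fX\times U_d)/\Sigma_d$. The space $X^d_\fX$ is quasi-compact and \'etale over the affine scheme $X$. It is also separated, since it has a monomorphism to $X^d$. By Zariski's main theorem, a separated quasi-finite morphism of algebraic spaces is quasi-affine \cite[A.2]{LMB}. So $X^d_\fX\times U_d$ is a quasi-affine scheme. The quotient of a quasi-affine scheme by a free action of a finite group is a scheme \cite[Tag 07S7]{SP}.\qedhere
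\end{enumerate}
\end{proof}

\appendix
\section{Families of algebraic groups}\label{sec:groups}

A quasi-separated group algebraic space of finite type over a field is a scheme \cite[Tags 08BH, 0B8F]{SP}. We include proofs of the two standard uniformity statements used in Lemma \ref{lem:torsor}.

\begin{lemma}[{cf.\ \cite[Appendix A]{AA}}]\label{lem:groups}
Let $G$ be a group algebraic space of finite presentation over a Noetherian scheme $X$.
\begin{enumerate}
\item The number of connected components of the geometric fibers of $G$ is bounded.
\item If these fibers are affine, then $X$ is covered by finitely many locally closed subschemes $Z$ such that $G_Z$ is isomorphic to a closed subgroup of some $\GL_{r,Z}$.
\end{enumerate}
\end{lemma}

\begin{proof}$ $
\begin{enumerate}
\item Choose an \'etale surjection $V\to G$ with $V$ affine. The number of connected components of the geometric fibers of $V\to X$ is a constructible function on $X$ \cite[9.7.9]{EGA}, so it is bounded. These fibers surject onto those of $G$.
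\item By Noetherian induction, it suffices to find one non-empty open $Z$ when $X$ is integral. Let $\eta$ be the generic point. The group $G_\eta$ is affine and of finite type over a field, so it is a closed subgroup of some $\GL_{r,\eta}$ \cite[3.4]{Wat}. Write $\eta$ as the limit of the non-empty affine opens $Z\subset X$. Morphisms between finitely presented algebraic spaces, equalities of such morphisms, and the property of being a closed immersion all descend from the limit to some $Z$ \cite[Tags 07SK, 0850]{SP}. Hence the embedding extends to a closed immersion of groups $G_Z\to\GL_{r,Z}$.\qedhere
\end{enumerate}
\end{proof}

\begin{thebibliography}{LMB}

\bibitem[AA]{AA} A. Aizenbud and N. Avni, \emph{Pointwise surjective presentations of stacks}, arXiv:1912.11437.

\bibitem[Bal]{Bal} C. Balwe, \emph{$p$-adic and motivic measure on Artin $n$-stacks}, arXiv:1110.3457.

\bibitem[DH]{DH} N. Deshmukh and J. Hall, \emph{On the motivic homotopy type of algebraic stacks}, arXiv:2304.10631.

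\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, Publ. Math. IH\'ES 20, 24, 28, 32 (1964--1967).

\bibitem[HR]{HR} J. Hall and D. Rydh, \emph{Algebraic groups and compact generation of their derived categories of representations}, Indiana Univ. Math. J. 64 (2015), 1903--1923.

\bibitem[Knu]{Knu} D. Knutson, \emph{Algebraic spaces}, Lecture Notes in Math. 203, Springer, 1971.

\bibitem[Kre]{Kre} A. Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math. 138 (1999), 495--536.

\bibitem[Lan]{Lan} S. Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math. 78 (1956), 555--563.

\bibitem[LMB]{LMB} G. Laumon and L. Moret-Bailly, \emph{Champs alg\'ebriques}, Ergeb. Math. Grenzgeb. (3) 39, Springer, 2000.

\bibitem[Mar]{Mar} D. Marker, \emph{Model theory: an introduction}, Grad. Texts in Math. 217, Springer, 2002.

\bibitem[Pir]{Pir} R. Pirisi, \emph{Cohomological invariants of algebraic stacks}, arXiv:1412.0554.

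\bibitem[Ser]{Ser} J.-P. Serre, \emph{Local fields}, Grad. Texts in Math. 67, Springer, 1979.

\bibitem[SP]{SP} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Wat]{Wat} W. C. Waterhouse, \emph{Introduction to affine group schemes}, Grad. Texts in Math. 66, Springer, 1979.

\end{thebibliography}

\end{document}
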